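\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The $S^1$-Yamabe invariant in dimensions 3 and 4]{Exact values of the $S^1$-equivariant Yamabe invariant in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $S^1$-equivariant Yamabe invariant for every effective circle action on a closed $3$-manifold. If there are fixed points, it equals $m^{-2/3}\sigma(S^3)$, where $m$ is the largest order of a finite isotropy group. We also extend the topological upper bound of Ammann, Madani and Pilca to fixed point free actions on closed oriented $4$-manifolds, and we compute the invariant of every free action there. It equals $d^{-1/2}\sigma(S^4)$, where $d$ is the divisibility of the Chern class modulo torsion, if the orbit space admits positive scalar curvature, and it vanishes otherwise.
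\end{abstract}

\maketitle

\section{Background on the classical Yamabe invariant}

On a closed manifold $M$ of dimension $n\ge3$, consider the functional
\[
J(h)=\vol(M,h)^{\frac{2-n}{n}}\int_M\Scal_h\,dv_h .
\]
Minimizing $J$ in a conformal class gives the Yamabe constant $\mu(M,[h])$. The supremum of these constants is the Yamabe invariant $\sigma(M)$. By Aubin \cite{Au}, the round sphere has the largest possible value. We will need
\[
\sigma(S^3)=3\cdot2^{1/3}(2\pi)^{4/3},\qquad \sigma(S^4)=8\sqrt6\,\pi .
\]
Kobayashi \cite{Ko} and Schoen \cite{Sch} showed that the Yamabe constant of the standard product $S^1\times S^{n-1}$ tends to $\sigma(S^n)$ as the circle becomes long.

Smaller positive values are hard to establish, because they require test functions that detect the topology. Bray and Neves \cite{BN} found such functions on $\R P^3$, see also \cite{AN}. Schoen's conjecture $\sigma(M)=(\#\pi_1M)^{-2/3}\sigma(S^3)$ for spherical space forms is the subject of two recent preprints based on Poincar\'e--Einstein fillings. Loren \cite{Lo} proves it for all three-dimensional space forms, and Mazurowski, Wang, Yao and Zhou \cite{MWYZ} present a proof for lens spaces.

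\section{Background on the $G$-equivariant Yamabe invariant}

Let a compact Lie group $G$ act on $M$. Admitting only $G$-invariant metrics in both steps above, one obtains $\mu(M,[h]^G)$ and $\sigma^G(M)\in(-\infty,\infty]$, see \cite{BB,HV,AMP}.

Ammann, Madani and Pilca \cite{AMP} studied fixed point free circle actions on closed oriented $3$-manifolds. Let $\chi$ be the orbifold Euler characteristic of the orbit space and $c_1$ the rational Chern number. Their main theorem says that $\sigma^{S^1}(M)=0$ if $\chi\le0$, that $\sigma^{S^1}(M)=\infty$ if $\chi>0$ and $c_1=0$, and that otherwise
\begin{equation}\label{amp}
0<\sigma^{S^1}(M)\le\sigma(S^3)\Bigl(\frac{\chi}{2\sqrt{|c_1|}}\Bigr)^{4/3}.
\end{equation}
For actions with fixed points, Hebey and Vaugon \cite{HV} give the upper bound $\sigma(S^3)$. Wang and Yao \cite{WY} lower it to $2^{-2/3}\sigma(S^3)$ under topological assumptions. Two questions remain.
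\begin{enumerate}
\item What is the exact value of $\sigma^{S^1}(M)$ for an arbitrary circle action on a closed $3$-manifold?
\item Does a non-zero Chern class still bound $\sigma^{S^1}(M)$ in dimension four, where the orbit space has no Gau\ss--Bonnet formula?
\end{enumerate}

Theorem~\ref{thm3} answers the first question completely, also for non-orientable manifolds and for finite extensions of $S^1$. For an effective action with fixed points,
\[
\sigma^{S^1}(M^3)=m^{-2/3}\sigma(S^3),
\]
where $m$ is the largest order of a finite isotropy group. This covers arbitrary connected sums of lens spaces. In the situation of \eqref{amp}, the value is $(\#\pi_1M)^{-2/3}\sigma(S^3)$. The upper bound in this last case can also be deduced by combining \cite{Lo} with the convergence theorem of \cite{AMP}, applied to the subgroups of prime order in $S^1$. Our proof is independent of \cite{Lo,MWYZ}.

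Theorem~\ref{thm4} answers the second question. The three cases of \cite{AMP} reappear for all fixed point free actions on closed oriented $4$-manifolds, again with a topological upper bound. The bound is attained for every free action whose orbit space admits positive scalar curvature:
\[
\sigma^{S^1}(M^4)=d^{-1/2}\sigma(S^4),
\]
where $d$ generates the periods of the Chern class. For non-free actions in dimension four, we do not determine the finite positive values.

In dimension three our test functions depend only on the distance from one orbit. Such functions have long been combined with Fiala's inequality in the study of stability operators, by Pogorelov, Colding--Minicozzi and Castillon; see \cite{BC}. We obtain the sharp constant by building the function from the lengths of the distance circles.

In dimension four we use the level set method of Stern \cite{St} and Bray--Stern \cite{BS} for a Laplace equation with drift. An equation of this type is used for the positive mass theorem with charge in \cite{BHKKZ}, and our conformal factor is modelled on those of \cite{AM}. The main difficulty is that the orbit space contains non-separating spheres, so level sets can have many spherical components. We therefore pass to a tree-like covering. There we replace the curvature of the circle bundle by a flow between just two ends, and this makes the level sets connected.

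\section{Preliminaries, notation and known results}

\subsection{The Yamabe functional on the orbit space}\label{sec.red}

From now on $M$ is closed and connected, of dimension $n\in\{3,4\}$. The compact Lie group $G$ has identity component $S^1=\R/2\pi\Z$ and acts smoothly and effectively. We put $\Gamma=G/S^1$. Let $K$ be the vector field generating the circle action, $F$ its zero set, and $N=(M\setminus F)/S^1$. Each $\gamma\in G$ sends $K$ to $\epsilon(\gamma)K$, with $\epsilon(\gamma)=\pm1$. Our conventions are $\Delta=\Div\nabla$ and $|e^1\wedge e^2|=1$ for orthonormal $e^1,e^2$.

An invariant metric $\tilde g$ determines an orbifold metric $g$ on $N$ and a connection form $\theta$ by
\[
|K|^{-2}\tilde g=g+\theta^2,\qquad\theta(K)=1.
\]
Put $\Omega=d\theta$. By O'Neill's formula, $g+\theta^2$ has scalar curvature $\Scal_g-\frac12|\Omega|^2$. Its Yamabe quotient on $S^1$-invariant functions is therefore
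\begin{equation}\label{Q}
Q(u)=\frac{(2\pi)^{2/n}E(u)}{\|u\|^2_{2n/(n-2)}},\qquad
E(u)=\int_N\tfrac{4(n-1)}{n-2}|du|^2+\bigl(\Scal_g-\tfrac12|\Omega|^2\bigr)u^2 ,
\end{equation}
with norms taken on $(N,g)$. By conformal invariance, $\mu(M,[\tilde g]^G)\le Q(u)$ for every $\Gamma$-invariant Lipschitz function $u\not\equiv0$ with compact support.

If $F=\emptyset$, then $\mu(M,[\tilde g]^G)$ is the infimum of these numbers, and $c_1=[\Omega]/2\pi$ is the rational Chern class, up to an irrelevant sign. In this case, let $g$ be any $\Gamma$-invariant metric and $\Omega$ any representative of $2\pi c_1$ with $\gamma^*\Omega=\epsilon(\gamma)\Omega$. Then $(g,\Omega)$ comes from an invariant metric on $M$: choose a connection $\theta$ with curvature $\Omega$ and average the forms $\epsilon(\gamma)\gamma^*\theta$.

The next lemma follows the scaling arguments of \cite{AMP}.

\begin{lemma}\label{sign}
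Suppose $F=\emptyset$. If $N$ has a $\Gamma$-invariant metric of positive scalar curvature, then $\sigma^G(M)>0$, and $\sigma^G(M)=\infty$ if in addition $c_1=0$. If $N$ has no such metric, then $\sigma^G(M)=0$. For $n=3$, such a metric exists exactly when $\chi(N)>0$.
\end{lemma}

\begin{proof}
For the last statement, necessity is the Gau\ss--Bonnet theorem. Conversely, let $g$ be invariant and let $\bar s>0$ be the mean of $\Scal_g$. The solution of $2\Delta f=\Scal_g-\bar s$ with mean zero is invariant, and $e^{2f}g$ has positive curvature.

The quotient $Q$ of $(\lambda^2g,\Omega)$ is $\lambda^{-2/n}$ times that of $(g,\Omega/\lambda)$. Large $\lambda$ thus give $\sigma^G(M)\ge0$, with strict inequality if $\Scal_g>0$. If also $c_1=0$, take $\Omega=0$ and let $\lambda\to0$.

Finally suppose $\mu(M,[\tilde g]^G)>0$. Then $E$ is positive definite, since its first eigenfunction is invariant. For $n=3$, the inequality $E(1)>0$ gives $\chi(N)>0$. For $n=4$, the conformal Laplacian $-8\Delta+\Scal_g$ of $N$ is positive, and its first eigenfunction yields the required metric.
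\end{proof}

\subsection{Coverings}\label{sec.cov}

Let $\hat M\to M$ be a connected normal covering of finite degree $k$ to which all elements of $G$ lift, and let $\hat G$ be the group of all lifts. Invariant metrics on the two manifolds correspond, so
\begin{equation}\label{cover}
\sigma^{\hat G}(\hat M)=k^{2/3}\sigma^G(M).
\end{equation}
The isotropy groups $\hat G_{\hat p}$ and $G_p$ at corresponding points are isomorphic. If $F\ne\emptyset$, the identity component of $\hat G$ fixes the points above $F$. It then contains no non-trivial deck transformation, and $\#\hat\Gamma=k\,\#\Gamma$.

We will also use a standard device, familiar from Aubin's lemma on coverings. For $v=(\sum_iu_i^2)^{1/2}$ one has
\begin{equation}\label{sum}
|dv|^2\le\sum_i|du_i|^2,\qquad v^p\ge\sum_i|u_i|^p\quad(p\ge2).
\end{equation}

\subsection{Two analytical ingredients}

Let $(N,g)$ be a complete oriented surface or a closed oriented $2$-orbifold. Let $r$ be the distance from a point $x$ of order $m_1\ge1$, and put $R=\sup r$. For $0<t<R$, let $2\pi y(t)$ be the length of $\{r=t\}$. It is positive, since this set separates $N$. Put $y(0)=0$ and $\kappa(t)=\frac1{4\pi}\int_{r<t}\Scal_g$.

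\begin{lemma}[Fiala, Hartman, Shiohama--Tanaka]\label{fiala}
On $(0,R)$ one has $y'\le\frac1{m_1}-\kappa$ in the sense of distributions.
\end{lemma}

\begin{proof}
For smooth non-compact surfaces this is Fiala's inequality as stated in \cite[Section~2.1]{BC}, since metric balls have Euler characteristic at most $1$. A closed surface can be made complete and non-compact by a change near a farthest point, so it is covered too.

For an orbifold, make $g$ flat on shrinking neighbourhoods of the cone points, keeping the curvature bounded, and round off the cones with non-negative curvature. The distance functions converge uniformly and the area measures converge weakly. The measures $\frac1{4\pi}\Scal\,dv$ converge to that of $g$ plus an atom $1-1/k$ at each cone point of order $k$. So the inequality passes to the limit, and the atoms other than the one at $x$ may be dropped.
\end{proof}

After a change on a null set, $y(t)-Ct$ is therefore non-increasing on each bounded interval, for a suitable $C$. From now on $y'$ denotes the derivative almost everywhere. It satisfies the same inequality. Let $h\ge0$ be Lipschitz and non-increasing, $u=h(r)$, and let $T\le R$ be finite. Integrating $\int h^2d\kappa$ by parts and using $hh'\le0$, we get
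\begin{multline}\label{radial}
\frac1{2\pi}\int_{r<T}\bigl(8|du|^2+\Scal_gu^2\bigr)\\
\le\frac{2h(0)^2}{m_1}+2\Bigl(\kappa(T)-\frac1{m_1}\Bigr)h(T)^2+\int_0^T(8yh'^2+4y'hh')\,dt .
\end{multline}

The second ingredient is a variant of the inequality of \cite{BS}. It is proved in the Appendix. We write $\bn$ for the outer unit normal and $H=\Div\bn$ for the mean curvature of a boundary.

\begin{lemma}\label{stern}
Let $D$ be a compact oriented Riemannian $3$-manifold and $X$ a smooth divergence free vector field on it. Let $\phi\in C^\infty(D)$ satisfy $\Delta\phi=\langle X,\nabla\phi\rangle$, and let $f\in C^\infty(\R)$. Suppose that for each boundary component, either $f(\phi)$ vanishes near it, or $X=0$ and $\partial_\bn\phi=0$ on it. Then $u=|d\phi|^{1/2}f(\phi)$ lies in $H^1(D)$, and
\begin{multline*}
\int_D\Bigl(6|du|^2+\bigl(\Scal-\tfrac12|X|^2\bigr)u^2\Bigr)+2\int_{\partial D}Hu^2\\
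\le4\pi\int_\R\chi(\phi^{-1}(t))f(t)^2dt+\int_D|d\phi|^3\,(4f'^2-2ff'')(\phi).
\end{multline*}
\end{lemma}

\section{The $S^1$-Yamabe invariant of $3$-manifolds}

\subsection{The exact values}

\begin{theorem}\label{thm3}
Let $M$ be a closed connected $3$-manifold, orientable or not. Let $G$ be a compact Lie group with identity component $S^1$, acting effectively on $M$.
\begin{enumerate}[label=\roman*)]
\item If $S^1$ has fixed points, and $m$ is the largest order of a finite isotropy group of $G$, then
\[
\sigma^G(M)=\Bigl(\frac{\#(G/S^1)}{m}\Bigr)^{2/3}\sigma(S^3).
\]
\item If $F=\emptyset$, $\chi(N)>0$ and $c_1\ne0$, then $\pi_1M$ is finite and
\[
\sigma^G(M)=(\#\pi_1M)^{-2/3}\sigma(S^3).
\]
\item If $F=\emptyset$, $\chi(N)>0$ and $c_1=0$, then $\sigma^G(M)=\infty$.
\item If $F=\emptyset$ and $\chi(N)\le0$, then $\sigma^G(M)=0$.
\end{enumerate}
\end{theorem}

Parts iii) and iv) are contained in Lemma~\ref{sign}. The upper bounds in i) and ii) both come from the following computation.

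\begin{lemma}\label{oned}
Let $y$ be as in Lemma~\ref{fiala}, let $T\le R$ be finite, and let $\xi$ be Lipschitz on $[0,T]$. For $c>0$ put $P=c(y^2+\xi^2)+1/c$. For $\Lambda\in[P(0),\infty]$ put
\[
W(t)=\min\Bigl\{\Lambda,\ \sup_{s\le t}P(s)\Bigr\},\qquad h=W^{-1/4},\qquad z=\frac1W\Bigl(\xi,\frac1c\Bigr)\in\R^2 .
\]
Then $h$ is Lipschitz and non-increasing, and
\[
\int_0^T\Bigl(8yh'^2+4y'hh'-\frac{h^2\xi'^2}{2y}\Bigr)dt\le-\frac{|z(T)-z(0)|^2}{2\int_0^Tyh^6\,dt}.
\]
If $T=R$, the values at $T$ are understood as limits.
\end{lemma}

\begin{proof}
We have $P(t)-P(s)\le C(t-s)$ for $s<t$, so $W$ is Lipschitz. Let $I$ be the integrand on the left. Then
\[
-2yh^6I=\frac{\xi'^2}{W^2}+\frac{2yy'W'}{W^3}-\frac{y^2W'^2}{W^4}.
\]
Consider a point where $y$, $\xi$ and $W$ are differentiable. If $W'=0$, the right side equals $|z'|^2$. If $W'>0$, then $W-P$ vanishes at this point and has a local minimum there. Hence $2yy'=W'/c-2\xi\xi'$ and $W/c-y^2=\xi^2+c^{-2}$. The right side becomes
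\[
\frac{\xi'^2}{W^2}-\frac{2\xi\xi'W'}{W^3}+\frac{(\xi^2+c^{-2})W'^2}{W^4}=|z'|^2 .
\]
So $I=-|z'|^2/(2yh^6)$ almost everywhere, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For $u=h(r)$ put $v=\int_0^Ryh^6dt$, so that $\|u\|_6^6=2\pi v$. For $A,B>0$, the function $(A-B/v)v^{-1/3}$ is largest at $v=4B/A$. Thus
\begin{equation}\label{AB}
\frac{E(u)}{2\pi}\le A-\frac Bv\quad\Longrightarrow\quad Q(u)\le(2\pi)^{4/3}\,\frac{3A}4\Bigl(\frac A{4B}\Bigr)^{1/3}.
\end{equation}
For $A=4$ and $B=\frac12$, the right side is $\sigma(S^3)$.

\subsection{Actions without fixed points}

\begin{proof}[Proof of Theorem~\ref{thm3} ii)]
Since $c_1\neq0$, the manifold $M$ is orientable, and it is covered by $S^3$ \cite{Sco}. By \eqref{cover} we may assume $M=S^3$. Up to a diffeomorphism, the circle then acts linearly with coprime weights $m_1\ge m_2\ge1$ \cite{Or}. With a suitable orientation,
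\[
\chi(N)=\frac1{m_1}+\frac1{m_2},\qquad\frac1{2\pi}\int_N\Omega=\frac1{m_1m_2},
\]
see \cite[Appendix]{AMP}.

Take any invariant metric and a point $x\in N$ of order $m_1$. Apply Lemma~\ref{oned} with
\[
T=R,\quad c=m_1^2+m_2^2,\quad\Lambda=m_2^{-2},\quad\xi(t)=-\frac{m_2}{m_1c}+\frac1{2\pi}\int_{r<t}\Omega .
\]
We have $P(0)=m_1^{-2}$ and $\xi(R)=m_1/(m_2c)$, so $\liminf_{t\to R}P(t)\ge\Lambda$. It follows that $h(0)^2=m_1$, $h(R)^2=m_2$, and
\[
z(R)-z(0)=c^{-1}(2m_1m_2,\ m_2^2-m_1^2).
\]
This is a unit vector. The Cauchy--Schwarz inequality gives $\int_{r=t}|\Omega|^2\ge2\pi\xi'^2/y$ for almost all $t$. Since $\kappa(R)=\chi(N)$, inequality \eqref{radial} and Lemma~\ref{oned} yield $E(u)/2\pi\le4-1/(2v)$. By \eqref{AB}, $Q(u)\le\sigma(S^3)$.

The function $u$ is $\Gamma$-invariant. Indeed, it is constant if $m_1=m_2$, and otherwise $x$ is the only point of order $m_1$. Hence $\sigma^G(S^3)\le\sigma(S^3)$.

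For the reverse inequality, let $(g_{\rm st},\Omega_{\rm st})$ be the data of the round metric for the same weights. Uniformize a $\Gamma$-invariant conformal structure on $N$. This gives an orientation preserving orbifold diffeomorphism which conjugates the action of $\Gamma$ into the standard action of $O(3)$ if $m_1=m_2$, and of $O(2)$ otherwise. The pull-backs $g$ of $g_{\rm st}$ and $\Omega$ of $\Omega_{\rm st}$ satisfy $\gamma^*g=g$ and $\gamma^*\Omega=\pm\Omega$. The sign is $\epsilon(\gamma)$, because $\gamma^*c_1=\epsilon(\gamma)c_1\ne0$. By Section~\ref{sec.red}, $(g,\Omega)$ comes from a $G$-invariant metric. Its functional $Q$ is that of the round sphere, and so is at least $\sigma(S^3)$.
\end{proof}

\subsection{Actions with fixed points}

We use Raymond's theorem \cite{Ra}: a closed orientable $3$-manifold with an effective circle action having fixed points is a connected sum of $S^3$, copies of $S^2\times S^1$, and one lens space with fundamental group $\Z_p$ for each orbit with isotropy group $\Z_p$, $p\geq 2$.

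\begin{proof}[Proof of Theorem~\ref{thm3} i)]
\emph{Step 1: reduction.} By Section~\ref{sec.cov}, both sides of the formula change by the same factor under coverings. So we may assume that $M$ is orientable. Let $p$ be the product of the orders of the lens space groups in Raymond's decomposition. The kernel of $\pi_1M\to H_1(M;\Z/p\Z)$ is characteristic, torsion free and of finite index, and we pass to this covering. By Raymond's theorem again, $S^1$ now acts freely on $M\setminus F$.

Thus $N$ is the interior of a compact oriented surface $\bar N=M/S^1$ with non-empty boundary. The isotropy group in $G$ of a point above $x\in N$ is isomorphic to $\Gamma_x$. We have to show
\[
\sigma^G(M)=k^{2/3}\sigma(S^3),\qquad k:=\min_{x\in N}\#(\Gamma\cdot x).
\]

\emph{Step 2: upper bound.} Let $\tilde g$ be invariant, and let $r$ be the $g$-distance from a point $x$ with $\#(\Gamma\cdot x)=k$. If $\rho$ is the $\tilde g$-distance from $F$, then $|K|=\rho(1+O(\rho))$. Hence $g$ is complete and $r=-\log\rho+O(1)$. The area of $\{r<t\}$ is therefore comparable to $e^t$ for large $t$. In particular $y$ is unbounded. As $K$ is smooth on $M$, we have $|d\theta|_{\tilde g}=O(\rho^{-2})$, and $|K|^{-2}\tilde g$ has bounded scalar curvature. So $|\Omega|_g$ and $\Scal_g$ are bounded.

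Fix $\beta>1$ and a large $T$. On $[0,T]$, let $h$ be given by Lemma~\ref{oned} with $c=1$, $\xi=0$ and $\Lambda=\infty$. For $t\ge T$ put $h(t)=h(T)e^{-\beta(t-T)/2}$. Then $u=h(r)$ lies in $H^1\cap L^6$, and $\kappa h^2\to0$ at infinity. On $(T,\infty)$ we have
\[
8yh'^2+4y'hh'=-2\beta(yh^2)'.
\]
The singular part of the derivative of $y$ is non-positive. The integral of this expression over any interval $(T,t)$ is therefore at most $2\beta y(T)h(T)^2\le2\beta$. Dropping the term with $\Omega$, we obtain from \eqref{radial} and Lemma~\ref{oned}
\[
\frac{E(u)}{2\pi}\le2+2\beta-\frac{(1-1/W(T))^2}{2v}.
\]
Now $W(T)\to\infty$ as $T\to\infty$. Given $\ep>0$, take $T$ large and $\beta$ close to $1$, and cut $u$ off far out. By \eqref{AB} we get a compactly supported function of $r$ with $Q\le\sigma(S^3)+\ep$. Apply \eqref{sum} to its $k$ translates under $\Gamma$. The resulting invariant function has $Q\le k^{2/3}(\sigma(S^3)+\ep)$.

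\emph{Step 3: a conformally flat structure.} Choose an invariant metric which near $F$ is the flat metric of the normal bundle, locally $ds^2+d\rho^2+\rho^2d\vartheta^2$. Since $H^2(\bar N;\R)=0$, its connection form becomes closed after adding a $1$-form on $\bar N$. We can take this form to be a constant multiple of $ds$ near each boundary circle. Averaging gives a closed connection form $\theta$ with $\gamma^*\theta=\epsilon(\gamma)\theta$. After changing $\vartheta$ by a multiple of $s$, we still have $\theta=d\vartheta$ locally near $F$.

Let $g_{\rm hyp}$ be the complete hyperbolic metric on $N$ conformal to the quotient metric. Near a boundary point, a developing map $\psi$ into the upper half-plane extends by Schwarz reflection to a biholomorphic function of $s+i\rho$, real for $\rho=0$. Thus $(\operatorname{Re}\psi,e^{i\vartheta}\operatorname{Im}\psi)$ is a smooth chart of $M$, in which $g_{\rm hyp}+\theta^2$ is conformally Euclidean. So $g_{\rm hyp}+\theta^2$ defines a smooth invariant conformal class on $M$. Its model is the conformal identification of $\mathbb H^2\times S^1$ with the complement of a circle in $S^3$, under which half-planes correspond to round balls.

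We now choose a finite $\Gamma$-invariant family of complete geodesics, with disjoint closures in $\bar N$, which cuts $N$ into discs. We also choose, invariantly, a perpendicular axis for each of them.
\begin{itemize}
\item If $N$ is a disc, the family is empty.
\item If $N$ is an annulus, take the perpendiculars to the closed geodesic at the points of one $\Gamma$-orbit on it. The closed geodesic is the axis.
\item Otherwise the convex core is a surface with geodesic boundary. The orthogeodesic arcs dual to the edges of the cut locus of its boundary are disjoint and cut it into polygons \cite{BE,Us}. Extend these arcs, and take the axes through their midpoints.
\end{itemize}
In Fermi coordinates $(t,\varrho)$ along an axis,
\[
g_{\rm hyp}+\theta^2=\cosh^2\!\varrho\,dt^2+d\varrho^2+\theta^2=\cosh^2\!\varrho\,(dt^2+g_{S^2}).
\]
So the geodesics lift to disjoint spheres in $M$, and our conformal class contains an invariant metric equal to $dt^2+g_{S^2}$ on collars of them. Stretch the middle of each collar symmetrically to $[-T,T]\times S^2$. This gives invariant metrics $\tilde g_T$ whose geometry outside these cylinders does not depend on $T$.

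\emph{Step 4: lower bound.} We use Kobayashi's neck argument \cite{Ko}; see \cite{Su} for equivariant surgery in general. Put $\cE(u)=\int_M(8|du|^2+\Scal\,u^2)$, computed with $\tilde g_T$.

Remove the spheres $\{|t|=j\}$, for some $0<j<T$. Each remaining component $U$ is conformal to an open subset of $S^3$. Indeed, it is either a cylinder, or the complement of disjoint round balls with cylinders attached, and these cylinders embed conformally into the balls. The image of $U$ in $N$ is a disc, so its stabilizer in $\Gamma$ fixes a point. Hence $U$ has at least $k$ translates.

Let $u$ be invariant and vanish on the removed spheres. Then $V_U=\int_Uu^6$ is at most $\|u\|_6^6/k$, and the sharp Sobolev inequality on $S^3$ gives
\begin{equation}\label{pieces}
\cE(u)\ge\sigma(S^3)\sum_UV_U^{1/3}\ge k^{2/3}\sigma(S^3)\|u\|_6^2 .
\end{equation}

Now let $u$ be any invariant function with $\|u\|_6=1$ and $\cE(u)\le k^{2/3}\sigma(S^3)$. The cylinders have scalar curvature $2$ and their complement is fixed. So the integral of $|du|^2+u^2+u^6$ over the cylinders is bounded independently of $T$. For some $j$, its part over $\{j-1\le|t|\le j+1\}$ is $O(1/T)$. Cutting $u$ off there changes $\cE(u)$ and $\|u\|_6$ by $O(1/T)$. By \eqref{pieces},
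\[
\mu(M,[\tilde g_T]^G)\ge k^{2/3}\sigma(S^3)-O(1/T).\qedhere
\]
\end{proof}

\begin{example}
Every manifold $M=L(p_1,q_1)\#\cdots\#L(p_r,q_r)\#\,l(S^2\times S^1)$ carries circle actions with fixed points \cite{Ra}. For all of them,
\[
\sigma^{S^1}(M)=(\max_ip_i)^{-2/3}\sigma(S^3).
\]
For the rotation of the first factor of $\R P^2\times S^1$, the value is $2^{-2/3}\sigma(S^3)$. On $S^3$ with weights $m_1>m_2\geq1$, the value is $\sigma(S^3)$, so \eqref{amp} is strict.
\end{example}

\section{The $S^1$-Yamabe invariant of $4$-manifolds}

\subsection{Oriented $4$-manifolds without fixed points}

Let $M$ be an oriented $4$-manifold, $G=S^1$ and $F=\emptyset$. The isotropy groups act on the slices by rotations. So $N$ is an orbifold whose underlying space $|N|$ is a closed oriented $3$-manifold, and whose singular set is a link. Define the rational number $d\ge0$ by
\[
\langle c_1,H_2(|N|;\Z)\rangle=d\,\Z .
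\]
For a free action, $d$ is the divisibility of the Chern class modulo torsion.

\begin{theorem}\label{thm4}
Let $S^1$ act effectively and without fixed points on a closed connected oriented $4$-manifold $M$.
\begin{enumerate}[label=\roman*)]
\item If the orbifold $N$ admits positive scalar curvature and $d>0$, then
\[
0<\sigma^{S^1}(M)\le d^{-1/2}\sigma(S^4).
\]
If moreover the action is free, then $\sigma^{S^1}(M)=d^{-1/2}\sigma(S^4)$.
\item If $N$ admits positive scalar curvature and $d=0$, then $\sigma^{S^1}(M)=\infty$.
\item If $N$ does not admit positive scalar curvature, then $\sigma^{S^1}(M)=0$.
\end{enumerate}
\end{theorem}

For a metric $g$ and a closed $2$-form $\Omega$ on a closed $3$-orbifold, let $\mu(g,\Omega)$ be the infimum of the quotient $Q$ in \eqref{Q}, with $n=4$. We first bound it on manifolds.

\subsection{The upper bound for smooth orbit spaces}

\begin{proposition}\label{prop4}
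Let $(N,g)$ be a closed connected oriented Riemannian $3$-manifold. Let $\Omega$ be a closed $2$-form whose group of periods is $q\Z$, with $q>0$. Then
\[
\inf_u\frac{E(u)}{\|u\|_4^2}\le8\pi\sqrt{6/q}.
\]
\end{proposition}

\begin{proof}
We may assume that $E$ is positive definite. Choose a smooth function $\rho>|\Omega|$, so close to $|\Omega|$ that $-6\Delta+\Scal_g-\frac12\rho^2$ has first eigenvalue $\lambda>0$. Let $u_0>0$ be its first eigenfunction and $E^\rho$ its quadratic form. Fix $0<q'<q$. It suffices to prove the bound for $E^\rho$ and $q'$, since we can then let $q'\to q$ and $\rho\to|\Omega|$ uniformly. Constants $C$ below depend only on the data fixed here and on the spheres chosen in Step~1.

\emph{Step 1: a tree-like covering.} We have
\[
(-8\Delta+\Scal_g)u_0^{3/4}\ge u_0^{-1/4}(-6\Delta+\Scal_g)u_0>0,
\]
so $u_0^3g$ has positive scalar curvature. We cut $N$ successively along minimal spheres of this metric.

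Suppose that the connected manifold obtained so far has $b_1>0$. Its boundary consists of minimal spheres. Minimize area in an integral homology class which has non-zero intersection number with some loop. The boundary is a barrier, so the minimizer is a smooth embedded oriented stable surface, each of whose components lies in the boundary or in the interior. Some component is interior and non-separating, and it is a sphere by \cite{SY}. Cutting along it lowers $b_1$ by one.

After $b_1(N)\geq1$ cuts we reach a connected manifold $\cC$ with $b_1(\cC)=0$. The spheres span $H_2(N;\R)$. They determine a covering $\hat N\to N$ with free deck group, which consists of copies of $\cC$ glued according to the Cayley tree. We call these copies cells. Every connected finite union $D$ of cells has $b_1(D)=0$.

On $\partial D$, minimality means $H+3\partial_\bn\log u_0=0$. Integration by parts therefore gives
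\begin{equation}\label{coercive}
\begin{split}
E_D(u)&:=\int_D\Bigl(6|du|^2+(\Scal_g-\tfrac12\rho^2)u^2\Bigr)+2\int_{\partial D}Hu^2\\
&\phantom{:}=\int_D\Bigl(6u_0^2|d(u/u_0)|^2+\lambda u^2\Bigr).
\end{split}
\end{equation}

\emph{Step 2: choice of two ends.} Let $\cZ$ be the compact space of ends of $\hat N$. Call a Lipschitz function $h$ on $\hat N$ tame if $dh$ has compact support. It then induces a locally constant function $h_\infty$ on $\cZ$. For an open and closed set $U\subset\cZ$ put
\[
p(U)=\inf_h\int_{\hat N}\rho|dh|,\qquad\Phi(U)=\int_{\hat N}dh\wedge\Omega,
\]
where $h$ is tame with $h_\infty=1_U$.

By Stokes' theorem, $\Phi(U)$ does not depend on $h$ and is a signed sum of periods of $\Omega$. So $\Phi$ is additive, takes values in $q\Z$, and vanishes on $\cZ$. It is not identically zero, as the spheres span $H_2(N;\R)$. Call $U$ small if $p(U)<q$. Since $|\Phi|\le p$, the function $\Phi$ vanishes on small sets. Complements of small sets are small. If $h$ and $k$ are competitors for $U$ and $V$, the functions $\min(h,1-k)$ and $1-\max(h,1-k)$ show that
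\begin{equation}\label{posi}
p(U\setminus V)+p(V\setminus U)\le p(U)+p(V).
\end{equation}

We claim that there are ends $\zeta_-\ne\zeta_+$ which no small set separates. The proof is an uncrossing argument from network theory, cf.\ \cite{GH,PR}. Suppose the claim is false, and take $U_0$ with $\Phi(U_0)\ne0$. By compactness of $U_0\times(\cZ\setminus U_0)$, the set $U_0$ belongs to a Boolean algebra generated by finitely many small sets. Let $A$ be an atom of this algebra. Then $\cZ\setminus A$ is a union of small sets of the algebra. Choose such a union with the least total number of atoms, counted with multiplicity. If two members $U,V$ overlapped, then $U\setminus V$ or $V\setminus U$ would be small by \eqref{posi}, and we could lower that number. So the union is disjoint, and $\Phi(A)=0$. As $A$ was arbitrary, $\Phi(U_0)=0$, a contradiction.

Truncating a tame function between consecutive values of $h_\infty$ and summing, we deduce
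\begin{equation}\label{cut}
\int_{\hat N}\rho|dh|\ge q\,|h_\infty(\zeta_+)-h_\infty(\zeta_-)| .
\end{equation}

\emph{Step 3: a flow from $\zeta_-$ to $\zeta_+$.} Let $\cC_i$, $i\in\Z$, be the cells on the line from $\zeta_-$ to $\zeta_+$, and put $S_i=\cC_{i-1}\cap\cC_i$. The depth of a cell is its distance from this line in the tree. Let $D(l,J)$ be the union of the cells of depth at most $J$ that lie between $S_{-l}$ and $S_l$. Its boundary spheres other than $S_{\pm l}$ are called lateral.

We claim that for all large $J$ and all $l$, there is a smooth vector field $X$ on $D=D(l,J)$ such that
\begin{equation}\label{flow}
\Div X=0,\qquad|X|\le\rho,\qquad X=0\text{ near the lateral boundary},
\end{equation}
and whose flux through each $S_i$ towards $\zeta_+$ is $q'$.

Put $D'=D(l+1,J-1)$. Let $h$ be Lipschitz on $D'$, with constant values $h_\pm$ on $S_{\pm(l+1)}$, and put $I=\int_{D'}\rho|dh|$. For some $1\le j\le J-1$, the cells of depth $j$ contribute at most $I/(J-1)$. On each of them, use a cut-off function to pass from $h$, on the sphere facing the line, to the mean of $h$ over the cell, on its other spheres. Continue by constants behind these spheres and beyond $S_{\pm(l+1)}$. The resulting function is tame. The $L^1$ Poincar\'e inequality on $\cC$ and \eqref{cut} give
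\[
q\,|h_+-h_-|\le(1+C/J)\,I .
\]

We now use the duality of cuts and flows, cf.\ \cite{Fe}. Put $q''=q/(1+C/J)$, which exceeds $q'$ for large $J$. By the Hahn--Banach theorem in $L^1(\rho\,dv)$, there is a measurable vector field $X_0$ on $D'$ with $|X_0|\le\rho$ and
\[
\int_{D'}dh(X_0)=q''(h_+-h_-)
\]
for all such $h$. Extended by zero, $X_0$ is weakly divergence free on the whole region between $S_{-l-1}$ and $S_{l+1}$, and has flux $q''$. Apply de Rham regularization to the closed form $\iota_{X_0}dv$, that is, average its pull-backs by diffeomorphisms close to the identity. On $D$ this gives a smooth closed form with the same periods. It has norm at most $(1+o(1))\rho$ and vanishes near the lateral boundary. Multiplication by $q'/q''$ proves the claim.

\emph{Step 4: the equation with drift.} Solve
\[
\Delta\phi=\langle X,\nabla\phi\rangle\ \text{ in }D,\qquad\phi=t_\pm\ \text{ on }S_{\pm l},
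\]
with $\partial_\bn\phi=0$ on the lateral boundary and with constants $t_-<t_+$. A smooth solution exists by the maximum principle and the Fredholm alternative.

The field $\nabla\phi-\phi X$ is divergence free and tangent to the lateral boundary. After adding a constant to $\phi$, its flux through $S_{-l}$ vanishes. Then $q't_-=\int_{S_{-l}}|d\phi|>0$, so $\phi>0$. For every regular value $t\in(t_-,t_+)$, the divergence theorem gives
\begin{equation}\label{DH}
\int_{\phi=t}|d\phi|=q't .
\end{equation}

By the maximum principle, each component of $\{\phi\le t\}$ contains $S_{-l}$, and each component of $\{\phi\ge t\}$ contains $S_l$. So both sets are connected. Since $b_1(D)=0$, the Mayer--Vietoris sequence shows that $\phi^{-1}(t)$ is connected. Hence
\begin{equation}\label{chi}
\chi(\phi^{-1}(t))\le2 .
\end{equation}

Put $D''=D(l-1,J)$. All cells are isometric and $|X|\le\rho$. Harnack's inequality and $W^{2,p}$ estimates, in the interior and at a Neumann boundary, thus give
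\begin{equation}\label{harnack}
|d\phi|\le C\phi\quad\text{on }D''.
\end{equation}
Let $t_0=\max_{S_{-l+1}}\phi$ and $t_1=\min_{S_{l-1}}\phi$. The maximum principle gives $\{t_0<\phi<t_1\}\subset D''$. Together with \eqref{harnack}, it also gives $t_0/C\le\phi\le Ct_1$ on $D''$.

We show that $t_1/t_0\to\infty$ as $l\to\infty$. For $\cC_i\subset D''$, let $\bar\phi$ be the mean of $\phi$ over $\cC_i$, and let $\eta$ rise from $0$ to $1$ across a fixed collar of $S_i$ in $\cC_i$. The fluxes of $X$ and of $\nabla\phi-\phi X$ are $q'$ and $0$. So
\[
q'\bar\phi=\int_{\cC_i}\langle\nabla\phi-(\phi-\bar\phi)X,\nabla\eta\rangle\le C\|d\phi\|_{L^2(\cC_i)} .
\]
As $\phi\le C\bar\phi$ on $\cC_i$, this gives $\int_{\cC_i}|d\log\phi|^2\ge1/C$. Summing over $i$ and using \eqref{DH}, we find
\[
(2l-2)/C\le\int_{D''}|d\log\phi|^2\le q'\log(C^2t_1/t_0),
\]
as desired. All these statements remain true, with the same constants, when $\phi$ is multiplied by a positive number.

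\emph{Step 5: decay away from the line.} Let $\cC'\subset D''$ be a cell of depth $j$, $1\le j<J$, and let $\mathcal B$ be the union of the cells of $D$ behind it. Let $\bar\phi$ be the mean of $\phi$ over $\cC'$. Choose a cut-off function $\eta$ which is $0$ on the sphere of $\cC'$ facing the line and $1$ on $\mathcal B$. Testing the equation on $\cC'\cup\mathcal B$ with $\eta(\phi-\bar\phi)$ gives
\[
\int_{\mathcal B}|d\phi|^2\le\int_{\cC'}\Bigl\langle\tfrac12(\phi-\bar\phi)^2X-(\phi-\bar\phi)\nabla\phi,\nabla\eta\Bigr\rangle\le C\int_{\cC'}|d\phi|^2 .
\]
By the maximum principle and \eqref{harnack}, the values of $\phi$ on $\cC'\cup\mathcal B$ differ by at most a factor $C$. So the same estimate holds for $\omega=|d\phi|^2(1+\phi)^{-4}$ in place of $|d\phi|^2$.

By \eqref{DH}, $\int_D\omega\le q'\int_0^\infty t(1+t)^{-4}dt=q'/6$. Some depth $1\le j\le J/2$ therefore contributes at most $C/J$. Summing over the cells of that depth, we get
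\begin{equation}\label{tail}
\int_{D''\cap\{\text{depth}>J/2\}}\omega\le C/J .
\end{equation}

\emph{Step 6: the test function.} The function $f=1/(1+t)$ solves $4f'^2-2ff''=0$. Cutting it off on $[\delta,2\delta]$ and $[1/\delta,2/\delta]$ makes $\int t^2|4f'^2-2ff''|\,dt$ of order $\delta$. Given $\ep>0$, we thus find $f\in C_c^\infty(0,\infty)$ with
\[
0\le f\le\frac1{1+t},\qquad\int tf^4dt\ge\frac16-\ep,\qquad\int t^2|4f'^2-2ff''|\,dt\le\ep .
\]
Take $l$ large and scale $\phi$ so that $\operatorname{supp}f\subset(t_0,t_1)$. Then $u=|d\phi|^{1/2}f(\phi)$ is supported in $D''$. Note that $\int f^2dt\le1$. Lemma~\ref{stern} and \eqref{flow}--\eqref{harnack} give
\[
E_D(u)\le8\pi+C\ep,\qquad\int_Du^4=q'\int tf^4dt\ge q'\Bigl(\frac16-\ep\Bigr).
\]

Choose $0\le\eta\le1$ with $|d\eta|\le C/J$, equal to $1$ up to depth $J/2$ and to $0$ on the lateral boundary. Since $u^4\le\omega$, we get from \eqref{coercive} and \eqref{tail}
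\[
E_D(\eta u)\le(1+C/J)(8\pi+C\ep),\qquad\int_D(\eta u)^4\ge q'\Bigl(\frac16-\ep\Bigr)-\frac CJ .
\]
Extend $\eta u$ by zero to $\hat N$, and apply \eqref{sum} to its translates under the deck group. We obtain $v\in H^1(N)$ with $E^\rho(v)\le E_D(\eta u)$ and $\|v\|_4\ge\|\eta u\|_4$. Letting $J\to\infty$ and $\ep\to0$ gives $\inf E^\rho(v)/\|v\|_4^2\le8\pi\sqrt{6/q'}$.
\end{proof}

\subsection{Singular orbit spaces and sharpness}

\begin{lemma}\label{stab}
Let $(N,g,\Omega)$ be a closed Riemannian $3$-orbifold with a closed $2$-form, and let $L\subset N$ be a point or a link. Let $(N_j,g_j,\Omega_j)$ arise by replacing neighbourhoods shrinking to $L$ by regions $W_j$. Assume that
\begin{itemize}
\item $\vol(W_j)\to0$;
\item the negative part of $\Scal_{g_j}-\frac12|\Omega_j|^2$ tends to $0$ in $L^{3/2}(W_j)$;
\item $\|u\|_6\le C\|u\|_{H^1}$ on $N_j$, with $C$ independent of $j$.
\end{itemize}
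Then $\liminf_j\mu(g_j,\Omega_j)\ge\mu(g,\Omega)$.
\end{lemma}

\begin{proof}
Let $\|u_j\|_4=1$, with energies $E_j(u_j)$ bounded above. By H\"older's inequality, the potential term over $W_j$ is at least $-o(1)\|u_j\|_{H^1}^2$. So $u_j$ is bounded in $H^1$ and in $L^6$. A subsequence converges weakly in $H^1_{\rm loc}(N\setminus L)$ to some $u$, and $u\in H^1(N)$ because $L$ has codimension at least two. The $L^6$ bound prevents any loss of $L^2$ or $L^4$ mass on sets of small volume. Hence $\|u\|_4=1$ and $E(u)\le\liminf E_j(u_j)$ along the subsequence.
\end{proof}

Let $r$ be the distance from $L$. Near $L$, the radial homotopy gives $\Omega=d\alpha$ with $|\alpha|=O(r)$. Subtracting $d(\eta\alpha)$ for a cut-off function $\eta$, we can make $\Omega$ vanish near $L$. This change takes place in an arbitrarily small neighbourhood, keeps $\Omega$ uniformly bounded and preserves its class. We do this in both applications below.

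\begin{proof}[Proof of Theorem~\ref{thm4}]
Parts ii) and iii), and the positivity in i), are contained in Lemma~\ref{sign}.

For the upper bound, let $(g,\Omega)$ come from an invariant metric, and let $L$ be the singular link. Its components are geodesics. So $g$ differs near $L$ by $O(r^2)$ from the flat metric of the normal bundle, and we can make $g$ flat on thin tubes while keeping the curvature bounded. The cross-sections of these tubes are cones of angle less than $2\pi$. Round them off, using a rescaled copy of a fixed rotationally symmetric model of non-negative curvature. We obtain smooth metrics $g_j$ on $|N|$, uniformly bi-Lipschitz to $g$, and forms $\Omega_j$ with periods $2\pi d\,\Z$. By Lemma~\ref{stab} and Proposition~\ref{prop4},
\[
\mu(g,\Omega)\le\liminf_j\mu(g_j,\Omega_j)\le\sqrt{2\pi}\cdot8\pi\sqrt{\frac6{2\pi d}}=d^{-1/2}\sigma(S^4).
\]

Now let the action be free. By Perelman's work \cite{KL}, $N$ is a connected sum of spherical space forms and copies of $S^1\times S^2$. Handle slides and reflections realize all changes of basis of $H_2(N;\Z)$. So we can write $N=(S^1\times S^2)\#N'$, where $c_1$ takes the value $d$ on $S^2$ and vanishes on $H_2(N')$. The manifold $N'$ admits positive scalar curvature \cite{GL}.

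Let $(g,\Omega)$ be the data on $S^1\times S^2$ of the product metric on $S^1\times(S^3/\Z_d)$, with the free action induced by the Hopf action on the second factor. If the first factor is long enough, then $\mu(g,\Omega)\ge d^{-1/2}\sigma(S^4)-\ep$, by lifting to $S^1\times S^3$ and using \cite{Ko,Sch}.

The Green function of the conformal Laplacian gives a scalar flat, asymptotically flat metric $h$ on $N'$ minus a point. It is Euclidean up to $O(|x|^{-1})$, with the corresponding decay of two derivatives. Glue $\delta^2h$ to $g$ across the annulus $\sqrt\delta\le r\le2\sqrt\delta$ in normal coordinates at a point. There both metrics are Euclidean up to $O(\sqrt\delta)$, so the glued metric has scalar curvature $O(\delta^{-1/2})$. The $L^{3/2}$ norm of the scalar curvature on the inserted region is thus $O(\sqrt\delta)$, and the volume of this region tends to $0$.

The Sobolev constants stay bounded. Indeed, on a fixed neighbourhood of the inserted region the glued metric is uniformly equivalent to a part of $\delta^2h$, and $h$ satisfies the scale invariant inequality $\|u\|_6\le C\|du\|_2$ for compactly supported $u$.

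The modified form $\Omega$, extended by zero, represents $2\pi c_1$ on $N$. The glued data therefore come from invariant metrics on $M$. Lemma~\ref{stab} gives $\sigma^{S^1}(M)\ge d^{-1/2}\sigma(S^4)-\ep$, and $\ep>0$ was arbitrary.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{stern}}

\subsection{The pointwise computation}

Put $w=|d\phi|$. Where $w>0$, let $\nu=\nabla\phi/w$. Let $A$, $h=\Div\nu$ and $\Scal_\Sigma$ be the second fundamental form, the mean curvature and the scalar curvature of the level sets. Write $\nabla\log w=p\nu+\tau$ with $\tau\perp\nu$, so that $\tau=\nabla_\nu\nu$. The equation for $\phi$ reads $h+p=\langle X,\nu\rangle$. Put
\[
Z=\nabla w-(\Delta\phi)\nu=w(\tau-h\nu).
\]
The Ricci identity and the Gau\ss\ equation give
\begin{align*}
\Div(\tau-h\nu)&=\Ric(\nu,\nu)+|A|^2-h^2,\\
2\Ric(\nu,\nu)&=\Scal-\Scal_\Sigma+h^2-|A|^2 .
\end{align*}
Where $f=f(\phi)\ne0$, put $k=wf'/f$. Using $|A|^2\ge h^2/2$ and $u^2=wf^2$, we find
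\begin{align*}
u^{-2}\Div(2f^2Z)&\ge\Scal-\Scal_\Sigma-\tfrac12h^2-2hp+2|\tau|^2-4kh,\\
u^{-2}\Div(wf^2X)&=(h+p)(p+2k)+\langle X,\tau\rangle,\\
u^{-2}\Div(2ff'w\nabla\phi)&=2k(2p+h)+2k^2+2w^2f''/f,\\
-6u^{-2}|du|^2&=-\tfrac32|\tau|^2-\tfrac32(p+2k)^2 .
\end{align*}
The terms linear in $k$ cancel, and the right sides add up to
\[
\Scal-\Scal_\Sigma-\tfrac12(h+p)^2+\tfrac12|\tau|^2+\langle X,\tau\rangle-\frac{w^2}{f^2}(4f'^2-2ff'').
\]
Since $h+p=\langle X,\nu\rangle$ and $\tau\perp\nu$, we have $-\frac12(h+p)^2+\frac12|\tau|^2+\langle X,\tau\rangle\ge-\frac12|X|^2$. With $Y=wf^2X+2ff'w\nabla\phi$, we conclude that
\begin{equation}\label{point}
6|du|^2+(\Scal-\tfrac12|X|^2)u^2\le\Scal_\Sigma u^2+w^3(4f'^2-2ff'')+\Div(2f^2Z+Y).
\end{equation}
By continuity, this holds on all of $\{w>0\}$.

\subsection{Critical points and boundary terms}

The field $Y$ is Lipschitz, tangent to $\partial D$, and zero on $\{w=0\}$. So its divergence integrates to zero over $\{w>0\}$. For $Z$ we regularize as in \cite{St}. Put $w_\delta=(w^2+\delta)^{1/2}$ and $Z_\delta=\nabla w_\delta-(\Delta\phi)\nabla\phi/w_\delta$. These fields are uniformly bounded, and Bochner's formula gives
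\[
w_\delta\Div Z_\delta=|\nabla^2\phi|^2-|dw_\delta|^2-(\Delta\phi)^2+\Ric(\nabla\phi,\nabla\phi)+\frac{\Delta\phi}{w_\delta}\langle\nabla\phi,\nabla w_\delta\rangle .
\]
We have $|\Delta\phi|\le Cw$. Splitting off the trace of the Hessian gives $|dw_\delta|\le\sqrt{2/3}\,|\nabla^2\phi|+Cw$. Therefore
\[
\Div Z_\delta\ge\frac{|\nabla^2\phi|^2}{4w_\delta}-C,
\]
with $C$ independent of $\delta$.

On a Neumann component, $\langle Z_\delta,\bn\rangle=-\mathrm{II}(\nabla\phi,\nabla\phi)/w_\delta$, where $\mathrm{II}=\nabla\bn$. The divergence theorem for $f^2Z_\delta$ now bounds $\int f^2|\nabla^2\phi|^2/w_\delta$ uniformly. Hence $fw_\delta^{1/2}$ is bounded in $H^1$, so $u\in H^1$, and all terms in \eqref{point} are integrable. Fatou's lemma gives
\[
\int_{w>0}\Div(f^2Z)\le-\int_{\partial D}\mathrm{II}(\nu,\nu)\,u^2 .
\]

Integrate \eqref{point}, noting that $du=0$ almost everywhere on $\{w=0\}$, and add $2\int_{\partial D}Hu^2$ to both sides. Regular level sets meet the Neumann boundary orthogonally, so their boundary has geodesic curvature $\kappa_\Sigma=H-\mathrm{II}(\nu,\nu)$. By Sard's theorem, the coarea formula and the Gau\ss--Bonnet theorem,
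\[
\int_{w>0}\Scal_\Sigma u^2+2\int_{\partial D}\kappa_\Sigma u^2=4\pi\int_\R\chi(\phi^{-1}(t))f(t)^2dt .
\]
This proves the lemma. \qed

\end{document}
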